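# Affine pavings and parity for quiver Grassmannians and flag varieties beyond Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quiver Grassmannian of every representation of an affine quiver has an affine paving, as conjectured by Cerulli Irelli, Esposito, Franzen and Reineke. We also prove that all quiver flag varieties of affine quivers have no odd cohomology, over any ring. Each of these properties therefore characterizes the non-wild quivers. For an arbitrary acyclic quiver, we prove the paving conjecture for rigid representations on the whole preprojective and preinjective components.

## 1. Introduction

Quivers are finite and have no oriented cycles. Modules are finite-dimensional complex representations, and varieties are reduced. An *affine quiver* is one of type $\tilde A$, $\tilde D$ or $\tilde E$.

Let $\operatorname{Gr}(M)=\bigsqcup_e \operatorname{Gr}_e(M)$ be the variety of submodules of $M$. For dimension vectors $\underline\alpha=(\alpha_1,\dots,\alpha_\ell)$, let $\operatorname{Fl}_{\underline\alpha}(M)$ be the variety of chains of submodules $0=U_0\subset\dots\subset U_\ell=M$ with $\underline{\dim}\,U_k/U_{k-1}=\alpha_k$. A variety is *paved* if it has a finite filtration by closed subsets whose successive differences are affine spaces. The empty variety is paved.

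### Previous results

* **Dynkin quivers.** All quiver Grassmannians are paved [CEFR]. Maksimau [M] proved that all quiver flag varieties have no odd cohomology over any ring, which is the input needed to study KLR algebras by parity sheaves. Pavings of the flag varieties are given in [M] for types $A,D$ and by Zhou [Z] for type $E$.
* **Affine quivers.** $\operatorname{Gr}(M)$ is paved if $M$ is indecomposable or has rigid regular part [CEFR, Theorem 4, Corollary 5]. The same was conjectured there for all $M$. Maksimau and Minets proved odd vanishing for all flag varieties of the Kronecker quiver [MM1, Theorem A.1], and developed a parity theory for that quiver [MM2]. Zhou [Z] treats flags in indecomposable modules of types $\tilde A,\tilde D$, with a conditional statement in type $\tilde E$.
* **Wild quivers.** Every projective variety is a quiver Grassmannian of every wild quiver [R]. Caldero–Keller and others conjectured that $\operatorname{Gr}(M)$ is nevertheless paved when $M$ is rigid, that is, when $\operatorname{Ext}^1(M,M)=0$; see [CI] and [CEFR, Conjecture 3]. This is known for generalized Kronecker quivers [RW] and for some representations of trees [Lo].

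### New results

**Theorem A.** *If $Q$ is affine, then $\operatorname{Gr}(M)$ is paved for every module $M$.*

**Theorem B.** *If $Q$ is affine, then for all $M$ and $\underline\alpha$ the group $H^*(\operatorname{Fl}_{\underline\alpha}(M),\mathbb Z)$ is free and concentrated in even degrees. Hence there is no odd cohomology over any ring.*

**Theorem C.** *Let $Q$ be any quiver without oriented cycles. If $M$ is a direct sum of preprojective and preinjective modules, then $\operatorname{Gr}(M)$ is paved.*

Theorem B says that Lusztig's flag sheaves of an affine quiver have even stalks in every characteristic. Together with the Dynkin results and Ringel's theorem [R], applied to an elliptic curve, we obtain a classification.

**Corollary.** *For a connected quiver $Q$ the following are equivalent:*

1. *$Q$ is Dynkin or affine.*
2. *All quiver Grassmannians of $Q$ are paved.*
3. *All quiver flag varieties of $Q$ have no odd cohomology over any ring.*

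We do not prove the rigid conjecture for general regular modules over wild quivers, and we do not construct pavings of the flag varieties in Theorem B.

Lemma 2.1 refines the method of [CEFR]. The grading in §3.1 is modelled on [DLP] and [T]. Section 4 uses Lusztig's geometric Serre relations [L1] and a count in the spirit of [L2]. Coverings and truncated preprojective modules were used in rank two by Rupel and Weist [RW].

## 2. Two constructions of pavings

Products of paved varieties are paved, and so are their open-and-closed subsets. By the Quillen–Suslin theorem, a torsor under a vector bundle over an affine space is an affine space.

For $K\subset M$, call the pair $(M,K)$ **good** if $\operatorname{Gr}(M)\setminus\operatorname{Gr}(K)$ is paved. Call $M$ good if $\operatorname{Gr}(M)$ is paved, or equivalently if $(M,0)$ is good. If $M$ is *thin*, meaning $\dim M_v\le1$ for all $v$, then all pairs $(M,K)$ are good. For $K\subset K'\subset M$,

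$$(M,K')\text{ and }(K',K)\text{ good}\ \Longrightarrow\ (M,K)\text{ good}.\tag{1}$$

Call a surjection $\pi:T\to S$ **transparent** if $(T,\pi^{-1}S')$ is good whenever $(S,S')$ is good. Transparent maps are closed under composition.

We use the Auslander–Reiten formulas $\operatorname{Ext}^1(A,B)^*=\operatorname{Hom}(B,\tau A)=\operatorname{Hom}(\tau^{-1}B,A)$. The functor $\tau$ is left exact.

**Lemma 2.1.** *Let $0\to L\to T\xrightarrow{\pi} S\to0$ be exact, with $L$ good. Then $\pi$ is transparent in each of the following cases.*

(a) $\operatorname{Ext}^1(S,L)=0$.

(b) *The sequence does not split; $L$ is a quotient of a module $Y$ with $\dim\operatorname{Ext}^1(S,Y)=1$; $S$ is a quotient of $\tau^{-1}Y$; and $(L,\ker f)$ is good for some nonzero $f:L\to\tau S$.*

*Proof.* Send $U\subset T$ to $(V,W)=(U\cap L,\pi U)$. The loci on which the dimension vectors of $V$ and $W$ are fixed filter $\operatorname{Gr}(T)$. After splitting $T$ as a vector space, the fibre over $(V,W)$ is the solution set of an inhomogeneous linear system whose linear part is the standard map

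$$\bigoplus_v\operatorname{Hom}(W_v,L_v/V_v)\to\bigoplus_{v\to w}\operatorname{Hom}(W_v,L_w/V_w).$$

Its cokernel is $\operatorname{Ext}^1(W,L/V)$, a quotient of $\operatorname{Ext}^1(S,L)$. The fibre is nonempty exactly when the class of the sequence vanishes in this cokernel. Over the open set where the cokernel is zero, we get a torsor under a vector bundle. This proves (a).

In (b), $\operatorname{Hom}(\tau^{-1}Y,S)$ is spanned by a surjection. For $W\ne S$ we therefore have $\operatorname{Ext}^1(W,Y)=0$, and so $\operatorname{Ext}^1(W,L/V)=0$. The space $\operatorname{Ext}^1(S,L)$ is spanned by the given class, and its dual is spanned by $f$. So for $W=S$ the cokernel is nonzero exactly when $V\subset\ker f$, and then the fibre is empty.

Thus, for $S'\ne S$, the variety $\operatorname{Gr}(T)\setminus\operatorname{Gr}(\pi^{-1}S')$ is filtered by torsors under vector bundles over open-and-closed pieces of

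$$\operatorname{Gr}(L)\times\big(\operatorname{Gr}(S)\setminus\operatorname{Gr}(S')\big)\quad\text{and}\quad\operatorname{Gr}(L)\setminus\operatorname{Gr}(\ker f).\qquad\square$$

In particular, by (1),

$$L,S\text{ good and }\operatorname{Ext}^1(S,L)=0\ \Longrightarrow\ L\oplus S\text{ good}.\tag{2}$$

The second construction applies to varieties that may be singular and need not carry a torus action themselves.

**Lemma 2.2.** *Let $\mathbb C^*$ act on a smooth projective variety $G$, and linearly with positive weights on a vector space $\mathbb C\oplus\Omega$, with coordinates $(s,u)$. Let $Z$ be the zero set of an invariant section $\sigma$ of an equivariant vector bundle $\mathcal E$ on $\mathbb C\times\Omega\times G$. Assume that $Z^{\mathbb C^*}$ is paved, and that at each of its points $z=(0,0,g)$ the map*

$$d\sigma:\Omega\oplus T_gG\to\mathcal E_z$$

*is surjective in every positive weight. Then $Z\cap\{s=1\}$ is paved.*

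*Proof.* By [BB], $G$ is filtered by the attracting sets of its fixed components. Every point of $Z$ has a limit in $Z^{\mathbb C^*}$. So it suffices to show that the points of $Z\cap\{s=1\}$ attracted to a given cell $C\subset Z^{\mathbb C^*}$ form an affine space.

By [BB], the attracting set of $C$ in $\Omega\times G$ is the spectrum of a graded $\mathcal O(C)$-algebra that is, locally on $C$, polynomial on generators of positive weight. By Quillen–Suslin and graded Nakayama it is $\mathcal O(C)[z_1,\dots,z_n]$ with homogeneous $z_i$. For the same reason $\mathcal E$ has a homogeneous frame on the product of this set with the $s$-line.

The components of $\sigma$ of weight $w$ are polynomials of weight $w$ in $s$ and the $z_i$. They vanish for $w\le0$. For $w>0$ they have the form $\Lambda_w z^{(w)}+R_w$. Here $z^{(w)}$ is the list of the $z_i$ of weight $w$, the matrix $\Lambda_w$ is surjective at every point of $C$, and $R_w$ involves only $s$ and the $z_i$ of smaller weight. Put $s=1$ and solve in order of increasing $w$. The result is a tower of torsors under vector bundles over $C$, hence an affine space. $\square$

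## 3. Proof of Theorem A

Let $Q$ be affine, with minimal imaginary root $\delta$. We use the following standard facts [DR].

* The defect $\partial=\langle\delta,-\rangle$ is negative, zero or positive on indecomposable preprojective, regular or preinjective modules respectively. For modules $P,R,I$ of these three kinds, $\operatorname{Ext}^1(P,R\oplus I)=0=\operatorname{Ext}^1(R,I)$.
* Submodules of regular modules have no preinjective summands, and quotients of regular modules have no preprojective summands. Submodules of preprojectives are preprojective, and quotients of preinjectives are preinjective.
* The regular modules form an abelian category. It is a direct sum of tubes with no maps or extensions between them. The ranks $p$ of the tubes satisfy $\sum(p-1)=|Q_0|-2$.
* A tube of rank $p$ has simple objects $E_i$, $i\in\mathbb Z/p$, whose dimension vectors sum to $\delta$. The space $\operatorname{Ext}^1(E_i,E_j)$ is $\mathbb C$ for $j=i-1$ and zero otherwise. The indecomposables of the tube are uniserial and determined by top and length. Proper submodules of $E_i$ are preprojective, and proper quotients are preinjective.

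### 3.1. A model for a tube

Choose cocycles $\xi_i\in\bigoplus_{v\to w}\operatorname{Hom}((E_i)_v,(E_{i-1})_w)$ representing nonzero extensions. Let $A=\bigoplus_{i\in\mathbb Z/p}A_i$ carry a nilpotent operator $x$ with $xA_i\subset A_{i-1}$. Define the module

$$F(A,x)=\bigoplus_i E_i\otimes A_i$$

by adding $\sum_i\xi_i\otimes x|_{A_i}$ to the structure maps of the direct sum.

The functor $F$ is exact, sends the simple objects to the $E_i$, and is bijective on $\operatorname{Ext}^1$ between simple objects. By induction on length it is fully faithful. Its image contains all uniserial objects, so it is an equivalence onto the tube.

Choose a Jordan basis for $x$ compatible with the $A_i$, and a large integer $c$. Give the basis vectors distinct integer degrees $h(e)$ such that

$$-c<h(e)\le0\ \text{ if }xe=0,\qquad h(xe)=h(e)+c\ \text{ otherwise}.$$

Let $\mathfrak u$ be the part of $\bigoplus_i\operatorname{End}(A_i)$ of positive $h$-degree. Then

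$$[x,\mathfrak u]\text{ contains every map }A_i\to A_{i-1}\text{ of $h$-degree}>c.\tag{3}$$

Indeed, let $(e\mapsto e')$ be a matrix unit of degree $>c$. Then $h(e)<-c$, so $xe\neq0$. The unit $n=(xe\mapsto e')$ lies in $\mathfrak u$, and $nx-xn=(e\mapsto e')-(xe\mapsto xe')$. Descending induction on $h(e')$ proves (3).

### 3.2. Schubert cells at one vertex

Indecomposable preprojective and preinjective modules are good by [CEFR, Theorem 4]. They are rigid and can be ordered so that extensions vanish in one direction. By (2), it remains to treat a module $M=F(A,x)$ in a single tube.

There is a source or sink $\infty$ with $\delta_\infty=1$: take a suitable leaf in types $\tilde D,\tilde E$, and any source in type $\tilde A$. After dualizing we may assume that $\infty$ is a source. Number the $E_i$ so that $E_0$ is the one that is nonzero at $\infty$. Then $M_\infty=A_0$.

Let $E_0'\subset E_0$ be the submodule obtained by deleting the space at $\infty$. It is preprojective, so we may choose $\xi_0$ to vanish on $E_0'$. The cocycle $\xi_1$ takes values in $E'_0$, because no arrow ends at $\infty$.

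Consider the map $\operatorname{Gr}(M)\to\operatorname{Gr}(A_0)$, $V\mapsto V_\infty$. The target is paved by the Schubert cells

$$\{(1+u)B_p: u\in\Omega\}.$$

Here $A_0=B_p\oplus B_0$ is a decomposition into coordinate subspaces, and $\Omega$ is the part of $\operatorname{Hom}(B_p,B_0)$ of positive $h$-degree. It suffices to pave the preimage of one cell.

Put $x^u=(1-u)x(1+u)$. The preimage is the variety of pairs $(u,V)$ with $V\subset F(A,x^u)$ and $V_\infty=B_p$. From now on indices run over the integers $0,\dots,p$. Set $E_p=E_0$, $\xi_p=\xi_0$, and

$$B_i=A_i\ \ (0<i<p),\qquad L_0=E_0',\qquad L_i=E_i\ \ (0<i\le p).$$

Every such $V$ lies in the submodule $N=\bigoplus_{i=0}^pL_i\otimes B_i$. Since $\xi_0$ vanishes on $L_0$, the structure maps of $N$ involve only the following components of $x^u$:

$$y_i(u):B_i\to B_{i-1}\quad(1\le i\le p),\qquad b(u):B_1\to B_p.$$

Let $N(s,u)$ be the module obtained by replacing $b(u)$ with $s\,b(u)$. We must pave the fibre at $s=1$ of

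$$Z=\{(s,u,V):V\subset N(s,u)\text{ a submodule},\ V_\infty=N_\infty\}.$$

This is the zero set in $\mathbb C\times\Omega\times G$, where $G=\prod_{v\ne\infty}\operatorname{Gr}(N_v)$, of the section $\sigma$ of $\mathcal E=\bigoplus_{v\to w}\operatorname{Hom}(V_v,N_w/V_w)$ given by the structure maps.

### 3.3. Shifted weights

Let $\mathbb C^*$ act on $\Omega$ by $h$-degree and on $s$ with weight $pc$. For a basis vector $e\in B_i$, give $L_i\otimes e$ the weight $h(e)+ic$. Note that this action depends on the Schubert cell.

An entry of $x^u$ of $h$-degree $d$ is a polynomial in $u$ of weight $d-c$. As an entry of $y_i$ it raises weights in $N$ by $d-c$. As an entry of $b$ it raises them by $d-c+pc$. Hence $\sigma$ is invariant. We check the two hypotheses of Lemma 2.2.

**The fixed locus.** The module $N^0=N(0,0)$ is the direct sum of its weight spaces $N^0[d]$. Thus $Z^{\mathbb C^*}$ is the product over $d$ of the varieties $\operatorname{Gr}\big(N^0[d]/\langle N^0[d]_\infty\rangle\big)$, where the brackets denote the generated submodule. These are Grassmannians for the Dynkin quiver $Q\setminus\{\infty\}$, so they are paved by [CEFR].

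**The differential.** At a fixed point $V$, the cokernel of $T_VG\to\mathcal E_V$ is $\operatorname{Ext}^1(V,N^0/V)$. Put $\mathcal H=\bigoplus_{i=1}^p\operatorname{Hom}(B_i,B_{i-1})$ and consider the equivariant map

$$\kappa:\mathcal H\to\operatorname{Ext}^1(V,N^0/V),\qquad\phi\mapsto\Big[\sum\xi_i\otimes\phi_i\Big].$$

*Claim 1: $\kappa$ is surjective.*

Filter $N^0$ by the submodules $\bigoplus_{i\le k}L_i\otimes B_i$, and let $V^{(i)}\subset L_i\otimes B_i$ be the graded pieces of $V$. The map $\mathcal H\oplus T_VG\to\mathcal E_V$ is filtered, with $\mathcal H$ in degree $-1$, and it suffices to prove that its associated graded map is onto. So we must show that

$$\operatorname{Ext}^1\big(V^{(i)},(L_j\otimes B_j)/V^{(j)}\big)\tag{4}$$

is zero for $j\ne i-1$, and is spanned by $\xi_i\otimes\operatorname{Hom}(B_i,B_{i-1})$ for $j=i-1$.

For $j=0$, replacing $L_0$ by $E_0$ in the second argument does not change (4). Indeed, $E_0/L_0$ is the injective simple module $S_\infty$. A map $V^{(i)}\to S_\infty\otimes B_0$ is zero unless $i=p$. In that case it is given by a linear map $B_p\to B_0$, so it lifts to $E_0\otimes B_0$.

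Hence (4) is a quotient of $\operatorname{Ext}^1(E_i,E_j)\otimes\operatorname{Hom}(B_i,B_j)$, and vanishes unless $j\equiv i-1\pmod p$. It vanishes for $i=0$, because $V^{(0)}$ is preprojective. It also vanishes for $j=p$, because the second argument is then a quotient of the preinjective module $\big(E_0/\langle (E_0)_\infty\rangle\big)\otimes B_p$. In the remaining range the congruence forces $j=i-1$. This proves Claim 1.

*Claim 2: if $\phi\in\mathcal H$ has positive weight, then $\kappa(\phi)$ lies in the image of $\Omega$.*

Extend $\phi$ by zero to an operator on $A$. It has $h$-degree $>c$, so $\phi=[x,n]$ with $n\in\mathfrak u$, by (3). Write $n=u+n'$, where $u\in\Omega$ and $n'$ preserves $B_p$.

The $\mathcal H$-component of $[x,u]$ is the derivative of $(y_i)$ at $0$ in the direction $u$. The $\mathcal H$-component of $[x,n']$ is $\big(y_i(0)n'_i-n'_{i-1}y_i(0)\big)_i$, where $n_i'$ is the operator induced on $B_i$ and we identify $B_0=A_0/B_p$. The corresponding cocycle on $N^0$ is the coboundary of $\bigoplus 1\otimes n_i'$, so $\kappa$ kills it. This proves Claim 2.

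Thus $d\sigma$ is surjective in positive weights, and Lemma 2.2 proves Theorem A. $\square$

## 4. Proof of Theorem B

By universal coefficients, it suffices to prove odd vanishing over every field $\mathbb F$. The Kronecker case is [MM1, Theorem A.1], so we assume that $Q$ has no multiple edges.

We use two results of Maksimau. Flag varieties of rigid modules have no odd cohomology [M, Theorem 1.5]. If $\operatorname{Ext}^1(S,L)=0$, the flag varieties of $L\oplus S$ are filtered by vector bundles over products of flag varieties of $L$ and $S$ [M, §2.8]. Using compactly supported cohomology, these reduce the theorem to regular $M$.

### 4.1. Odd Betti numbers define a linear functional

Define linear functionals $\beta_M$ and $\chi_M$ on the free algebra $\mathbb C\langle e_i: i\in Q_0\rangle$ as follows. To a word $e_{i_1}\cdots e_{i_n}$ attach the variety of composition series of $M$ with factors $S_{i_1},\dots,S_{i_n}$, read from the bottom. Let $\beta_M$ be $\dim H^{\rm odd}(-,\mathbb F)$ of this variety, and let $\chi_M$ be its Euler characteristic.

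For a dimension vector $\alpha$ put $m_\alpha=\prod_i e_i^{\alpha(i)}/\alpha(i)!$, ordered so that targets of arrows precede sources. Put $m_{\underline\alpha}=m_{\alpha_1}\cdots m_{\alpha_\ell}$. The variety attached to the underlying word is an iterated flag bundle over $\operatorname{Fl}_{\underline\alpha}(M)$. Hence

$$\beta_M(m_{\underline\alpha})=\dim H^{\rm odd}(\operatorname{Fl}_{\underline\alpha}(M),\mathbb F),\qquad\chi_M(m_{\underline\alpha})=\chi(\operatorname{Fl}_{\underline\alpha}(M)).$$

Let $\mathfrak n$ be the positive part of the affine Lie algebra of $Q$.

**Lemma 4.1.** *Both functionals factor through $U(\mathfrak n)$.*

*Proof.* We check the Serre relations [K, Theorem 9.11] inside an arbitrary word. Exchanging consecutive letters at non-adjacent vertices does not change the variety.

Suppose there is an arrow $j\to i$; the opposite direction is dual. Let $Z$, $Z_1$, $Z_0$ be the flag varieties obtained by inserting $e_i^2e_j/2$, $e_ie_je_i$, $e_je_i^2/2$ respectively at a fixed place. On $Z$, the arrow gives a map $\phi:\mathcal L\to\mathcal V$ of bundles of ranks one and two. Then $Z_0$ is the zero set of $\phi$, and $Z_1$ is the variety of lines $\mathcal W\subset\mathcal V$ containing the image of $\phi$.

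The proper map $Z_1\to Z$ is an isomorphism away from $Z_0$, and the preimage of $Z_0$ is $D=\mathbb P(\mathcal V|_{Z_0})$. This gives an exact sequence

$$\cdots\to H^k(Z)\to H^k(Z_1)\oplus H^k(Z_0)\xrightarrow{\rho} H^k(D)\to\cdots.$$

We have $H^*(D)=H^*(Z_0)\oplus\eta H^*(Z_0)$, where $\eta=c_1(\mathcal L^*\otimes\mathcal W)$. Since $D$ is the zero set of the section $\phi$ of $\mathcal L^*\otimes\mathcal W$ on $Z_1$, the class $\eta$ lifts to $H^2(Z_1,Z_1\setminus D)$. Given $\gamma\in H^*(D)$, extend it to a neighbourhood of $D$, multiply by this lift, and use excision. We obtain a class on $Z_1$ that restricts to $\eta\gamma$.

Thus $\rho$ is onto, and the Betti numbers satisfy $b_k(Z_1)=b_k(Z)+b_{k-2}(Z_0)$. This gives the Serre relation for both functionals. $\square$

### 4.2. Reduction to flags of regular submodules

Let $U^0\subset U(\mathfrak n)$ be the sum of the weight spaces of defect zero. Let $J\subset U^0$ be the ideal spanned by the words having an initial segment of positive defect, and put $\bar U=U^0/J$. Submodules of a regular module $M$ have defect at most zero, with equality exactly for regular submodules. So $\beta_M$ and $\chi_M$ descend to $\bar U$.

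**Lemma 4.2.** *The algebra $\bar U$ is generated by the $m_\alpha$ with $\partial\alpha=0$.*

*Proof.* Let $\mathfrak n_0\subset\mathfrak n$ be the sum of the root spaces of defect zero. The PBW theorem, with roots of positive defect placed first, shows that $U(\mathfrak n_0)\to\bar U$ is onto.

Consider a tube of rank $p\ge2$. Modulo $\delta$, the vectors $\underline{\dim}\,E_i$ form an extended base of a root subsystem $A_{p-1}$. In the loop realization of $\mathfrak n$, their root vectors therefore generate the positive part of $\widehat{\mathfrak{sl}}_p$. This subalgebra contains all real root spaces belonging to the tube, and a subspace of dimension $p-1$ in each $\mathfrak n_{n\delta}$.

Different tubes give orthogonal subsystems, and every real root of defect zero belongs to a tube. Moreover $\dim\mathfrak n_{n\delta}=|Q_0|-1=1+\sum(p-1)$. So $\mathfrak n_0$, and hence $\bar U$, is generated by one element in each degree $\underline{\dim}\,E_i$ from these tubes and one element in each degree $n\delta$.

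We argue by induction on the degree. For each such degree $\nu$, it suffices to find a functional that is nonzero on $m_\nu$ and kills all products $m_{\underline\alpha}$ of at least two nontrivial factors of defect zero.

For $\nu=\underline{\dim}\,E_i$, take $\chi_{E_i}$.

For $\nu=n\delta$ and a partition $\lambda$ of $n$, let $M_\lambda$ be a sum of indecomposables of regular lengths $\lambda_1,\lambda_2,\dots$ from distinct tubes of rank one. Then $\chi_{M_\lambda}(m_{\underline\alpha})$ is zero unless each $\alpha_k$ is a multiple $\mu_k\delta$. In that case it counts the nonnegative integer matrices with row sums $\lambda$ and column sums $\mu$. This number is the Hall inner product $\langle h_\lambda,h_\mu\rangle$ of complete symmetric functions. Write the $n$-th power sum as $\sum a_\lambda h_\lambda$. It pairs to $1$ with $h_n$ and to $0$ with every other $h_\mu$. So $\sum a_\lambda\chi_{M_\lambda}$ is the required functional. $\square$

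To prove $\beta_M=0$ for regular $M$, it now suffices to treat $\operatorname{Fl}_{\underline\alpha}(M)$ when all $\partial\alpha_k=0$. This variety consists of flags of regular submodules, and these decompose according to the tubes. By §3.1 it is homeomorphic, through a bijective morphism of projective varieties, to a disjoint union of products of varieties of $x$-stable graded flags in spaces $(A,x)$.

Each such variety lies in a product $G$ of partial flag varieties of the $A_i$. It is the zero set of the section $x$ of the bundle whose fibre is $\bigoplus\operatorname{Hom}(A_i,A_{i-1})$ modulo the flag-preserving maps. Let $\mathbb C^*$ act through $h$, and lower the weights of the bundle by $c$ to make the section invariant. There are finitely many fixed points, and (3) gives surjectivity of the differential in positive weights. Lemma 2.2, with $\Omega=0$ and $\sigma$ independent of $s$, shows that the variety is paved.

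Hence $\beta_M=0$, which proves Theorem B. $\square$

## 5. Proof of Theorem C

### 5.1. Reduction to wild trees

By (2) and duality, we may assume that $M$ is indecomposable and preprojective. An indecomposable module is preprojective exactly when only finitely many indecomposables map nontrivially to it. So $M$ is preprojective over its support, and we take $Q$ to be this support. We use induction on $\dim M-|Q_0|$.

Suppose that an arrow $a$ lies on a cycle of the underlying graph. Give $a$ degree one and all other arrows degree zero. Graded modules are then representations of a covering quiver with vertex set $Q_0\times\mathbb Z$.

The module $M$ is obtained from a projective by reflection functors, and these commute with forgetting the grading. So $M$ has a graded lift $\tilde M$ that is preprojective over a sufficiently large finite part of the covering. Since $M$ is rigid, its orbit is dense and every arrow acts nontrivially. Going around the cycle, we see that some $M_v$ occupies more than one degree. Thus $\tilde M$ has larger support than $M$, and it is good by induction.

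Apply Lemma 2.2 with $\Omega=0$ to $\operatorname{Gr}(M)\subset\prod_v\operatorname{Gr}(M_v)$, twisting the equations for $a$ by a character to make them invariant. The fixed locus is $\operatorname{Gr}(\tilde M)$. The differential at $U$ has cokernel $\operatorname{Ext}^1(U,M/U)$, which vanishes by rigidity. So $M$ is good.

Dynkin and affine trees are covered by [CEFR, Theorem 4]. **From now on $Q$ is a wild tree.**

### 5.2. Cuts

Let $X$ be an indecomposable preprojective module in the $\tau$-orbit of $P_i$. Its **branches** are the connected components of $Q\setminus\{i\}$. For a branch $j$, let $Y_j\to X$ be the irreducible map from the orbit of the neighbour of $i$ in $j$.

A branch is an **arm** if it is a path joined to $i$ at one end. For an arm $j$ with $n$ vertices, let

$$K_j^1\to\cdots\to K_j^n=Y_j\to K_j^{n+1}=X$$

be the sectional path along it, and put $K_j^0=0$. Modules that would precede the projectives are read as zero. The corresponding modules for $\tau X$ are then $\tau Y_j$ and $\tau K_j^a$.

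We use two standard facts; see [H].

**(S)** In the derived category, the objects with a sectional path to $X$ form a slice. A derived equivalence identifies them with the projectives of the tree oriented away from $i$. So there are no extensions among them, and their Hom spaces are $\mathbb C$ along sectional paths and zero otherwise. If we choose at most one such module $K_j$ in each branch, the cone of $\bigoplus K_j\to X$ corresponds to an indecomposable thin module. Hence this map is injective or surjective.

**(AR)** If $X$ is projective, it is thin and has radical $\bigoplus Y_j$. Otherwise there is an almost split sequence $0\to\tau X\to\bigoplus Y_j\to X\to0$. In that case, for any submodules $K_j\subset Y_j$, the maps

$$\bigoplus K_j\to X\qquad\text{and}\qquad\tau X\to\bigoplus Y_j/K_j$$

have isomorphic kernels and isomorphic cokernels.

**Lemma 5.1.** *The map $\bigoplus_{j\in I}Y_j\to X$ is injective if $I$ omits two branches, or omits a branch that is not an arm.*

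*Proof.* We may assume that $X$ is not projective and that $I$ is maximal.

Suppose $I$ omits the branches $1,2$ and the map is not injective. By (S) and (AR), $\tau X\to Y_1\oplus Y_2$ is a proper surjection. Put $x_n=\dim\tau^{-n}X$ and $y_n=\dim\tau^{-n}(Y_1\oplus Y_2)$. Since $\tau^{-1}$ is exact on preprojectives, $x_{n-1}>y_n$ for all $n\ge0$. The almost split sequences give $y_n+y_{n+1}\ge2x_n$, so $y_n>x_n$. Then $(x_n)$ is strictly decreasing, which is impossible.

Suppose $I$ omits only the non-arm $m$. The kernel is that of $\tau X\to Y_m$. At $Y_m$, this map omits either two branches or a smaller non-arm, so induction applies. $\square$

In particular the $K_j^a$ form a chain of submodules of $X$.

**Lemma 5.2.** *Let $X$ be non-projective, let $j$ be an arm with $n$ vertices, and let $0\le b<n$. The map $\tau X\to Y_j/K_j^b$ has kernel $\tau K_j^{b+1}$. Its cokernel is supported on the vertices $v$ with $P_v=K_j^a$ for some $b<a\le n$.*

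*Proof.* By (AR), $\tau X\to Y_j$ sends $\tau K_j^{a+1}$ into $K_j^a$. The induced map $\tau K_j^{a+1}/\tau K_j^a\to K_j^a/K_j^{a-1}$ is an isomorphism unless $K_j^a=P_v$ for some $v$. In that case it is injective with cokernel $S_v$. $\square$

A **cut** of $X$ is a family $(K_j)$ for which $\bigoplus K_j\to X$ is injective, where each $K_j$ is $0$, $Y_j$, or, on an arm, one of the $K_j^a\subset Y_j$. We write $K=\bigoplus K_j\subset X$ and order cuts by componentwise inclusion. A branch is **full** if $K_j=Y_j$.

By (S), $\operatorname{Hom}(X,X/K)=\mathbb C$, so $X/K$ is indecomposable. By left exactness, $\tau K$ is a cut of $\tau X$.

For non-projective $X$ there are two ways to pass to an earlier module.

**(R1)** If all branches except $m$ are full, (AR) gives $X/K\cong Y_m/(\tau X\oplus K_m)$, and $\tau X\oplus K_m$ is a cut of $Y_m$.

**(R2)** Suppose that the non-full branches are exactly two arms $j,l$, with components $K_j^b$ and $K_l^c$. By (AR), $X/K$ is the pushout of the maps from $\tau X$ to $Y_j/K_j^b$ and $Y_l/K_l^c$, and their kernels intersect trivially. By Lemma 5.2, the image of $\tau X$ in $X/K$ is

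$$\Gamma\cong\tau X/(\tau K_j^{b+1}\oplus\tau K_l^{c+1}).$$

The quotient $(X/K)/\Gamma$ is the sum of the two cokernels in that lemma. We denote the passage from $K$ to this cut of $\tau X$ by $\mapsto$.

### 5.3. Admissible cuts

A cut is **of the first kind** if at most one branch is not full.

If $Q$ is not a star with three arms, a cut is **of the second kind** if it is zero on two arms and full elsewhere.

Now let $Q$ be a star with arms $1,2,3$ having $p\le q\le r$ vertices, and let $X$ lie in the orbit of the centre. Write $(a,b,c)$ for the family $(K_1^a,K_2^b,K_3^c)$. The cuts of the second kind are defined to be the triples at which an arrow $\mapsto$ starts in the following list.

(i) For $p\ge2$, so that $r\ge3$:
$$(p,1,0)\mapsto(0,2,1)\le(0,q,1)\mapsto(1,0,2)\le(1,0,r)\mapsto(2,1,0)\le(p,1,0).$$

(ii) For $p=1$ and $q\ge3$, so that $r\ge4$:
$$(1,0,2)\mapsto(0,1,3)\le(0,1,r)\mapsto(1,2,0)\mapsto(0,3,1)\le(0,q,1)\mapsto(1,0,2).$$

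(iii) For $p=1$ and $q=2$, so that $r\ge6$:
$$(0,0,r)\mapsto(1,1,0)\le(1,1,1)\mapsto(0,2,2)\mapsto(1,0,3)\mapsto(0,1,4)\le(0,1,r-1).$$

In case (iii) we also declare $(0,1,r)$ to be of the second kind whenever it is a cut. Its image under $\mapsto$ is $(1,2,0)$, which is of the first kind.

**Lemma 5.3.** *All triples in the three displayed chains are cuts.*

*Proof.* The triple $(0,0,r)$ is covered by Lemma 5.1. Put $d_X(K)=\dim X-\sum\dim K_j$, and suppose first that $X$ is far from the projectives. By (AR) and Lemma 5.2, $K\mapsto K'$ implies $d_X(K)=d_{\tau X}(K')$.

In case (iii) we have in addition

$$\dim Y_3/K_3^{r-1}=d_{\tau X}(0,0,r)=d_{\tau^2X}(1,1,0),$$
$$d_X(0,1,r)=d_{\tau X}(1,2,0)=-\dim\tau^2K_3^1.$$

Adding these gives $d_X(0,1,r-1)=d_{\tau^2X}(1,1,1)$. So in each case the chain closes up to a cycle.

Each cycle contains a strict inclusion, by the bounds on $r$. Going once around it gives $d_X(K)>d_{\tau^kX}(K)$ for a fixed $k>0$ and every $K$ on the cycle. Hence $d_{\tau^{-n}X}(K)>0$ for large $n$. The corresponding map is then not surjective, so it is injective by (S). Applying powers of $\tau$ gives injectivity for every $X$. $\square$

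Call a cut **admissible** if it lies below a cut of the first or second kind. The following properties are immediate from Lemma 5.1 and the list.

* $\tau$ preserves admissibility.
* A cut that vanishes on a non-arm, or on two arms, is admissible. In particular the zero cut is admissible.
* (R1) turns a cut of the first kind into an admissible cut. If $m$ is an arm the result is of the first kind, and otherwise the previous property applies.
* (R2) turns a cut of the second kind into an admissible cut, except possibly for $(1,0,3)\mapsto(0,1,4)$ in case (iii).

### 5.4. The induction

**Proposition 5.4.** *For every indecomposable preprojective $X$ the following hold.*

(a) *If $K'$ is admissible and arises from $K$ by making some branches full, then $X/K\to X/K'$ is transparent.*

(b) *If $K\le K'$ are admissible cuts, then $(X/K,K'/K)$ is good.*

(c) *In case (iii), with $X$ in the orbit of the centre, the same holds for $K=(0,1,c)$ and $K'=(0,1,c')$, where $c\le c'\le r-1$.*

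Taking $K=K'$ in (b) shows that $X/K$ is good. The case $K=0$ completes the proof of Theorem C.

*Proof.* We use induction along the preprojective component. Projectives are thin, so assume that $X$ is not projective.

**Part (a).** It suffices to fill one branch $j$. Put $Y=Y_j$, $L=Y/K_j\neq0$ and $S=X/K'$. We apply Lemma 2.1(b) to $0\to L\to X/K\to S\to0$, which does not split because $X/K$ is indecomposable.

By (S), $\operatorname{Ext}^1(S,Y)=\operatorname{Hom}(K',Y)=\mathbb C$. The almost split sequence starting at $Y$ gives surjections $\tau^{-1}Y\to X/Y\to S$. If $Y$ is projective, then $L$ is thin and we are done.

Otherwise let $C$ be the sum of the immediate predecessors of $Y$ other than $\tau X$. Since $\tau Y\to\tau X$ is injective, (AR) shows that $C$ is a cut of $Y$ of the first kind and that $Y/C\cong\tau X/\tau Y$. Also $K_j$ is a cut of $Y$ below $C$, so $L$ is good by induction. Let $f$ be the nonzero composite

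$$L\to Y/C\cong\tau X/\tau Y\to\tau X/\tau K'\hookrightarrow\tau S.$$

The first map is transparent by (a) for $Y$. The pair $(\tau X/\tau Y,\tau K'/\tau Y)$ is good by (b) for $\tau X$. So $(L,\ker f)$ is good, as required.

**Part (b).** Choose $K''\ge K'$ of the first or second kind, and of the first kind if possible. The pairs $(K''_j/K_j,K'_j/K_j)$ and both of their members are good by induction. By (S), there are no extensions between such subquotients from different branches. Changing one summand at a time and using Lemma 2.1(a) and (1), we find that $(K''/K,K'/K)$ is good.

By (1) we may therefore assume $K'=K''$. By (a) we may also assume that $K$ and $K'$ have the same full branches. If $K'$ is of the first kind, (R1) and induction finish the proof.

Otherwise let $j,l$ be the two non-full arms. Let $K$ have components $K_j^b,K_l^c$, and let $K'$ have components $K_j^{b'},K_l^{c'}$, with $b\le b'$ and $c\le c'$.

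If $\tau K_l^{c'+1}=0$, then (AR) and Lemma 5.2 show that filling $j$ in $K'$ gives a cut of the first kind, contrary to our choice. So $K_l^a$ is non-projective for $a>c'$. Likewise $K_j^a$ is non-projective for $a>b'$.

Let $\Pi$ be the set of vertices $v$ for which $P_v$ is one of the $K_j^a$ with $b<a\le b'$, or one of the $K_l^a$ with $c<a\le c'$. For $v\in\Pi$ we have $\dim X_v=1$ by (S). Fix a dimension vector $e$, and consider $\operatorname{Gr}_e(X/K)\setminus\operatorname{Gr}_e(K'/K)$.

* Suppose $e_v\ne0$ for some $v\in\Pi$. Then all submodules of dimension $e$ contain the image of $P_v$. We may replace $K$ by the strictly larger cut $K+P_v\le K'$ and use descending induction on $K$.
* Suppose $e_v=0$ for all $v\in\Pi$. Then all submodules of dimension $e$ lie in the submodule $\Gamma$ of (R2), since $(X/K)/\Gamma$ is supported on $\Pi$. The pair $(\Gamma,\Gamma\cap (K'/K))$ is the pair attached to the images of $K$ and $K'$ under $\mapsto$. It is good by (b) for $\tau X$, or by (c) for $\tau X$ when $K'=(1,0,3)$ in case (iii).

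**Part (c).** Put

$$N_X=Y_3/K_3^{r-1},\qquad S_X=X/(0,1,r-1),\qquad D_X=\ker(N_X\to S_X).$$

Then $D_X$ is isomorphic to the kernel of $K_2^1\oplus Y_3\to X$. By (S), the map $N_X\to S_X$ is injective or surjective.

*Claim: $(N_X,D_X)$ is good, and if $D_X\ne0$ then $S_X$ is good.*

If $D_X=0$, this is (b) for $Y_3$. Suppose $D_X\ne0$, so that $S_X=N_X/D_X$. Two applications of (AR) and Lemma 5.2 show that $\tau X$ is non-projective and that

$$D_X\cong\tau Y_1\cap\tau Y_2\cong\tau^2K_3^1.$$

In particular all $K_3^a$ with $a\ge1$ are non-projective, and $N_X\cong\tau X/\tau Y_3$. By (R2) at $\tau X$, the module $N_X$ contains $\Gamma=\tau^2X/(1,1,0)$.

If $\tau^4X\ne0$, none of $\tau K_1^1,\tau K_2^1,\tau K_2^2$ is projective, so $N_X=\Gamma$. By (S), $\operatorname{Hom}(D_X,\Gamma)=\mathbb C$. Hence $(N_X,D_X)$ is the pair attached to the cuts $(1,1,0)\le(1,1,1)$ of $\tau^2X$, and the claim follows from (b) for $\tau^2X$.

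If $\tau^4X=0$, the projective at the centre is $\tau^2X$ or $\tau^3X$. The cokernels in (R2) vanish at the centre, so one or two applications of (R2) show that $N_X$ has dimension at most one there. An indecomposable module over a star with this property is thin, as one sees by decomposing along each arm into interval modules. This proves the claim. The same proof applies to $\tau X$ when it is non-projective.

We now prove (c). If $D_X=0$, then $(0,1,r)$ is a cut of the second kind and (b) applies. So assume $D_X\ne0$.

Put $Y=K_3^{r-1}$ and $L=Y/K_3^c$. By (1) and (b) for $Y$, we may assume $c'=r-1$. Since $S_X$ is good, it suffices to show that $X/K\to S_X$ is transparent when $c<r-1$. Its kernel $L$ is good by induction, and the extension does not split.

By (S), $\operatorname{Ext}^1(S_X,Y)=\mathbb C$. The almost split sequence starting at $Y$ gives surjections $\tau^{-1}Y\to N_X\to S_X$. Let $f$ be the nonzero composite

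$$L\to Y/K_3^{r-2}\cong N_{\tau X}\to S_{\tau X}\hookrightarrow\tau S_X.$$

The first map is transparent by (a) for $Y$, and $(N_{\tau X},D_{\tau X})$ is good by the claim. So $(L,\ker f)$ is good, and Lemma 2.1(b) applies. This proves the proposition and Theorem C. $\square$
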